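\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmrk}[theorem]{Remark}
\newcommand{\po}{{\hspace*{-1ex}}{\bf .  }}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\proof}{\noindent{\em Proof:} }
\newcommand{\qed}{\hspace*{1ex}\rule{4pt}{7pt}\medskip}
\newcommand{\head}[1]{\vspace{.3in}\noindent{\bf #1}\vspace{.2in}}

\title{K\"ahler extensions of minimal\\ real K\"ahler submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yan and Zheng conjectured that a real K\"ahler Euclidean submanifold with
codimension $p\leq 11$ and rank larger than $p$ is, locally on an open dense
subset, a complex submanifold of a larger real K\"ahler submanifold. We prove
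this for minimal immersions. We also show that the statement fails in every
codimension $p\geq 12$, and that the correct threshold for the rank of a
minimal immersion has order $p^{3/2}$. Without minimality, we obtain the
extension in any codimension under a stronger assumption on the rank.
\end{abstract}

\head{\S 1. Introduction}

An isometric immersion $f\colon M^{2n}\to\R^{2n+p}$ of a K\"ahler manifold is
called a {\em real K\"ahler submanifold}. Its {\em rank} at a point is
$r=n-\dim_\C(\Delta\cap J\Delta)$, where $J$ is the complex structure and
$\Delta$ the kernel of the second fundamental form $\alpha$. Examples with
large rank and low codimension are obtained by restricting a real K\"ahler
submanifold to a complex submanifold. Accordingly, a {\em K\"ahler extension}
of $f$ is a real K\"ahler submanifold $h\colon Q^{2n+2s}\to\R^{2n+p}$,
$s\geq1$, such that $f=h\circ\sigma$ for a holomorphic embedding
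$\sigma\colon M\to Q$. We say that $f$ {\em extends} if it has a K\"ahler
extension along each connected component of an open dense subset of $M$.

In very low codimension this is the only source of large rank. If $r>p$, then
$f$ is holomorphic for $p=2$ (\cite{d}), and it extends for $p=3$
(\cite{dg2}) and $p=4$ (\cite{yz}, see also \cite{cd1}). Codimensions up to
six were studied in \cite{cg}. Yan and Zheng conjectured in \cite{yz} that
{\em $f$ extends whenever $r>p$ and $p\leq11$}. Chion and Dajczer (\cite{cd2})
proved that $\alpha$ has, at each point, the algebraic structure predicted by
the conjecture, and gave an algebraic example showing that their argument
stops at $p=11$. As far as we know, for $p\geq7$ no extension theorem assuming
only a lower bound for the rank was available, even for minimal immersions.

\medskip

Our main result settles the conjecture in the minimal case:

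\begin{theorem}\po\label{main}
Let $f\colon M^{2n}\to\R^{2n+p}$, $p\leq 11$, be a minimal real K\"ahler
submanifold with rank $r>p$ everywhere. Then $f$ extends, and the extensions
can be taken minimal.
\end{theorem}

The restriction on $p$ is necessary, and beyond it no bound linear in $p$ is
enough:

\begin{theorem}\po\label{high}
$(a)$ In any codimension $p$, a minimal real K\"ahler submanifold with rank
$r>p^{3/2}+2p$ everywhere extends.

\noindent $(b)$ For each $p\geq12$ there is a complete minimal real K\"ahler
submanifold with codimension $p$ and constant rank $p+1$, no open subset of
which has a K\"ahler extension. For $p=s(s+1)$ there is one with rank larger
than $p^{3/2}/6$.
\end{theorem}

We do not prove the conjecture for non--minimal immersions. For these we
obtain its conclusion in every codimension, but with a bound that is surely
far from optimal:

\begin{theorem}\po\label{general}
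Any real K\"ahler submanifold $f\colon M^{2n}\to\R^{2n+p}$, $p\geq2$, with
rank $r>p^{\,p+2}$ everywhere extends.
\end{theorem}

We use twisting tensors, as in the work of Florit and Zheng \cite{fz} on complete
submanifolds. There, the Codazzi symmetries of the twisting tensor of the
foliation $\Delta\cap J\Delta$ are transferred to an auxiliary tensor,
quadratic in $\alpha$ and nondegenerate transversally to the leaves, and this
nondegeneracy restricts the twisting. A similar pattern appears here for the quartic
form $\la S,S\ra$, where $S$ is the $(2,0)$ part of $\alpha$, and for the
twisting tensors of its kernel, which now take values in a bundle larger than
the tangent bundle. Flat bilinear forms go back to Moore \cite{mo}, and ruled
extensions are used as in \cite{dg2}, \cite{df1} and \cite{yz}. For $p\geq7$
there is a case in which our argument gives no ruled extension. We show that
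the twisting tensors then commute, and use them to write a Cauchy problem
whose solution is the extension.

\head{\S 2. The twisting tensors of an isotropic bundle}

In this section we set up the tools used throughout the paper. They do not
require minimality, and already give Theorem \ref{general}.

\medskip

To prove that $f$ extends, it suffices to find a K\"ahler extension on some
open subset of any given nonempty open set, and then take a maximal disjoint
family of such subsets. So we shrink $M$ freely, and assume that all bundle
maps that appear have constant rank.

Let $P$ be a complex vector space with a nondegenerate symmetric bilinear form
$\la\,,\ra$. A subspace is {\em isotropic} if the form vanishes on it. A
bilinear map $\phi\colon T\times U\to P$ is {\em flat} if
$$\la\phi(Z,w),\phi(Z',w')\ra=\la\phi(Z',w),\phi(Z,w')\ra .$$
Expressions like $\phi(T,U)$ denote linear spans. We call $X\in T$
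{\em regular} if $\phi(X,\cdot)$ has maximal rank, and then write
$$K=\ker\phi(X,\cdot),\qquad \rho=\dim\phi(X,U),\qquad \tau=\dim\phi(T,K).$$

\begin{lemma}\po\label{moore} {\rm (\cite{mo})}
If $\phi$ is flat and $X$ is regular, then
$\phi(T,K)\subset\phi(X,U)\cap\phi(X,U)^\perp$. In particular, $\phi(T,K)$ is
isotropic, $\tau\leq\rho$, and $\rho+\tau\leq\dim P$.
\end{lemma}

\proof Let $w\in K$ and $Z\in T$. Since the rank is constant near $X$, there
is a curve $w+tw_1+t^2w_2+\cdots$ in the kernel of $\phi(X+tZ,\cdot)$. Thus,
\begin{equation}\label{curve}
\phi(Z,w)=-\phi(X,w_1),\qquad \phi(Z,w_1)=-\phi(X,w_2).
\end{equation}
Flatness gives $\phi(Z,w)\perp\phi(X,U)$. \qed

Write an integer $q\geq0$ as $q=\binom{s+1}2+j$ with $0\leq j\leq s$, and set
$q^*=\binom{s+2}3+\binom{j+1}2$. This function is increasing, and
\begin{equation}\label{star}
q^*=0,1,2,4,5,7\ \ \mbox{ for }\ \ q=0,1,2,3,4,5.
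\end{equation}
Moreover, $q^*\leq q(s+1)/2\leq q^{3/2}$.

\begin{lemma}\po\label{mac}
Let $\cal C$ be a linear space of vector valued homogeneous polynomials of
degree $d$.

\noindent $(a)$ If their partial derivatives of order $d-1$ span at most $u$
dimensions, then $\dim{\cal C}\leq u^d$.

\noindent $(b)$ If $d=3$ and their first partial derivatives span at most $q$
dimensions, then $\dim{\cal C}\leq q^*$.
\end{lemma}

\proof Take a basis $\{e_i\}$ of the target, and order the terms $x^\mu e_i$
first by $i$ and then lexicographically. The dimension of a space of
polynomials is the number of its leading terms. If $x_k$ divides the leading
term of $c$, the quotient is the leading term of $\p c/\p x_k$, up to a
constant. Using a separate set of variables for each $e_i$, we get
$\dim\cal C$ distinct monomials of degree $d$. In case $(a)$ they involve at
most $u$ variables. In case $(b)$ they have at most $q$ quadratic divisors
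altogether, and Macaulay's theorem (\cite{ma}) states that there are then at
most $q^*$ of them. \qed

Now let $f\colon M^{2n}\to\R^{2n+p}$ be a real K\"ahler submanifold. Extend
the Euclidean product bilinearly to $\C^{2n+p}$, and denote by $\p_Z$ the
derivative of $\C^{2n+p}$-valued functions along $Z\in T=TM\otimes\C$. We
regard the bundle $V$ of $(1,0)$ vectors as a subbundle of
$M\times\C^{2n+p}$. Since $M$ is K\"ahler, $V$ is isotropic and
$\la\p V,V\ra=0$.

Suppose that $W'\subset W$ are isotropic subbundles with $\la\p W',W\ra=0$.
Then
\begin{equation}\label{phi}
\phi\colon T\times W'\to P=W^\perp/W,\qquad \phi(Z,w)=\p_Zw \mod W,
\end{equation}
is a tensor. It is flat, because
$\la\p_Zw,\p_{Z'}w'\ra=-\la\p_{Z'}\p_Zw,w'\ra$ is symmetric in commuting
fields $Z,Z'$. We say that an isotropic bundle $W\supset V$ is
{\em admissible} if $\la\p W,W\ra=0$.

\medskip

{\it Proof of Theorem \ref{general}:} Take an admissible $W$ of maximal rank
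among those defined on open subsets of $M$. Let $\phi$ be given by (\ref{phi})
with $W'=W$, and let $\ell=\dim W/V\leq p/2$. The span $\phi(T,W)$ is
nondegenerate, since a section of its radical could be added to $W$ to give a
larger admissible bundle.

Set $E_0=W$, $E_{j+1}=\{w\in E_j:\p_Tw\subset E_j\}$, and $u=\dim W/E_1$. The
$W^*$-valued quadratic form $Z\mapsto\la\phi(Z,w),\phi(Z,\cdot)\ra$ vanishes
only for $w\in E_1$. As $w$ ranges over $K$, its first derivatives span at
most $\tau$ dimensions. Lemmas \ref{moore} and \ref{mac} give
$u\leq\rho+\tau^2<p^2$.

For $j\geq1$, differentiation induces {\em twisting tensors}
$T\times E_j/E_{j+1}\to E_{j-1}/E_j$; the one in \cite{fz} corresponds to
$W=V$ and $j=1$. Composing them, we associate to $w\in E_j$ the symmetric form
$\p_{Z_0}\cdots\p_{Z_j}w$ mod $W$, which vanishes only for $w\in E_{j+1}$. Its
derivatives of order $j$ are of the form $\phi(\cdot,w')$. Hence,
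$\dim E_j/E_{j+1}\leq u^{j+1}$ by Lemma \ref{mac}.

The admissible bundles $W_j=V+E_j$ decrease, so $W_j=W_{j+1}$ for some
$j\leq\ell$. If $W_j=V$, then $E_{j+1}\subset V$ and $\alpha(E_{j+1},T)=0$.
This gives $r\leq u+\cdots+u^{\ell+1}\leq(u+1)^{\ell+1}\leq p^{\,p+2}$, a
contradiction. Thus $W_j=V\oplus\Lambda$ with $0\neq\Lambda\subset E_{j+1}$.
The map
$$h(x,w)=f(x)+w+\overline w,\qquad w\in\Lambda_x,$$
is an immersion of a neighborhood $Q$ of the zero section of $\Lambda$. Since
$\p\Lambda\subset W_j$, its complexified tangent bundle is contained in, and
hence equal to, $W_j\oplus\overline{W_j}$. The orthogonal almost complex
structure on $Q$ whose $(1,0)$ bundle is $W_j$ is parallel, because $W_j$ is
admissible. The zero section is a complex submanifold, because
$V\subset W_j$. \qed

\head{\S 3. Ruled extensions of minimal submanifolds}

Here we estimate the rank of a minimal submanifold that has no ruled
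extension. This proves Theorem \ref{high} $(a)$, and reduces Theorem
\ref{main} to a single case.

\medskip

A real K\"ahler submanifold is minimal if and only if, locally,
$f=F+\overline F$ for a holomorphic immersion $F$ into $\C^{2n+p}$ that is
{\em isotropic}, that is, $\la dF,dF\ra=0$. Conversely, each such $F$ gives a
minimal real K\"ahler submanifold, with metric $2|dF|^2$ (\cite{dg1},
\cite{dr}). So it suffices to extend $F$ to an isotropic holomorphic immersion
of dimension $n+1$. From now on all bundles and sections are holomorphic, and
derivatives are taken along $V$.

The $(2,0)$ part of $\alpha$ is the flat symmetric form $S(Z,Y)=\p_ZY$ mod
$V$, with values in the rank $p$ bundle $V^\perp/V$, and
$r=\dim V/\ker S$. The tensor $\Phi=\la S,S\ra$ is a symmetric quartic form on
$V$. Set
$$D=\{Y\in V:\Phi(Y,V,V,V)=0\},\qquad L=S(D,V),\qquad k=\dim V/D,$$
and let $W=V+\p D$ be the preimage of $L$ in $V^\perp$. Since
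$L\perp S(V,V)$, the bundle $W$ is isotropic and $\la\p V,W\ra=0$. Hence the
skew-symmetric forms $\kappa_Z(w,w')=\la\p_Zw,w'\ra$ on $W$ descend to $L$.
Let $L'\subset L$ be their common kernel, and $W'\subset W$ its preimage.
Define
$$D'=\{Y\in D:S(Y,V)\subset L'\},$$
$$\ell=\dim L',\qquad q=\dim L/L',\qquad m=\dim D/D',\qquad
a=\dim D'/\ker S.$$
Observe that $q\neq1$ by skew-symmetry, that $a=0$ if $\ell=0$, and that
\begin{equation}\label{rank}
r=k+m+a.
\end{equation}

\begin{lemma}\po\label{cubic} We have $m\leq q^*$.
\end{lemma}

\proof For sections $Y,Y'$ of $D$ and coordinate fields $Z_i$,
$$\kappa_{Z_1}(S(Y,Z_2),S(Y',Z_3))=\la\p_{Z_1}\p_{Z_2}Y,\p_{Z_3}Y'\ra
=-\la\p_{Z_2}Y,\p_{Z_1}\p_{Z_3}Y'\ra$$
is symmetric in $Z_1,Z_2,Z_3$. So each $Y\in D$ defines a $D^*$-valued cubic
form, which vanishes only for $Y\in D'$. Its derivative along $Z_2$ depends
only on the class of $S(Y,Z_2)$ in $L/L'$. Now apply Lemma \ref{mac} $(b)$.
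\qed

By construction $\la\p W',W\ra=0$, so (\ref{phi}) defines a flat form
$$\phi\colon V\times W'\to P=W^\perp/W,\qquad \dim P=p-2\ell-2q.$$
It induces a flat symmetric form $\beta$ on $V/D$ with
$\la\beta,\beta\ra=\Phi$. Fix a vector field $X$ that is regular for both
$\phi$ and $\beta$, with $\Phi(X,X,X,X)\neq0$ if $k>0$. In the rest of this
section, $K\subset V/D$, $\rho$ and $\tau$ refer to $\beta$.

We will use the following theorem of Migliore and Zanello (\cite{mz}), stated
there as the unimodality of Gorenstein $h$-vectors of socle degree four and
codimension at most twelve: {\em if a quartic form in $k\leq12$ variables has
independent first derivatives, then its second derivatives span at least $k$
dimensions}. The last assertion of the next lemma is the minimal case of the
pointwise result in \cite{cd2}.

\begin{lemma}\po\label{alg}
We have $k\leq\rho+\tau^*$. If $k>\rho+\tau$, then $\tau\geq3$ and
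$\rho\geq\tau+3$. If $\dim P\leq11$, then $k\leq\dim P$.
\end{lemma}

\proof The cubic forms $\Phi(Y,\cdot,\cdot,\cdot)$, $Y\in K$, span a space of
dimension $\dim K=k-\rho$, and their first derivatives
$\la\beta(Y,Z),\beta(\cdot,\cdot)\ra$ span at most $\tau$ dimensions. So the
first assertion follows from Lemma \ref{mac} $(b)$.

If $k>\rho+\tau$, then $\tau\geq3$ by (\ref{star}), and $\dim K\geq4$. By
Lemma \ref{mac} $(a)$, the linear forms $\Phi(Y,Z,Z,\cdot)$, $Y\in K$, span at
least two dimensions, and they all vanish at $X$. By (\ref{curve}), each of
them equals $\Phi(X,X,Y_2,\cdot)$ for some $Y_2$. Since $\Phi(X,X,X,\cdot)$
does not vanish at $X$, the bilinear form
$\Phi(X,X,\cdot,\cdot)=\la\beta(X,\cdot),\beta(X,\cdot)\ra$ has rank at least
three. Its rank is at most $\rho-\tau$ by Lemma \ref{moore}.

Finally, suppose that $\dim P\leq11$ and $k>\dim P\geq\rho+\tau$. Then $\tau$
is $3$ or $4$, and $k\leq\rho+\tau+1\leq12$. Since the second derivatives of
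$\Phi$ span at most $\dim P$ dimensions, this contradicts \cite{mz}. \qed

Call {\em ruling} a local section $\xi$ of $W'$, nowhere in $V$, such that
$\phi(V,\xi)$ is isotropic. In this situation $V$, $\xi$ and $\p\xi$ span an
isotropic space. Therefore $F(x)+t\xi(x)$, for small $t\in\C$, is an isotropic
immersion that extends $F$.

For a section $Y$ of $D'$, consider the twisting tensor $A_Y\colon V\to W'$,
$A_YZ=\p_ZY$, which modulo $D$ is also tensorial in $Y$. The symmetry of second
derivatives gives the Codazzi equation
\begin{equation}\label{cod}
\phi(Z,A_YZ')=\phi(Z',A_YZ).
\end{equation}

\begin{lemma}\po\label{count}
If there is no ruling, then $\rho+\tau+\ell\leq\dim P$ and $a\leq k+\ell$. The
last inequality is strict if $k>0$.
\end{lemma}

\proof By Lemma \ref{moore}, $\ker\phi(X,\cdot)\subset V$. So
$\phi(X,\cdot)$ has rank $\rho+\ell$, and the same lemma gives the first
inequality. Suppose now that $A_YX=cX$ mod $D$ at some point. Then (\ref{cod})
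yields $\phi(X,A_YZ-cZ)=0$, and hence $A_YZ\in V$, for all $Z$. That is, the
kernel of the map $D'\to W'/(D+\C X)$, $Y\mapsto A_YX$, is contained in
$\ker S$. \qed

{\it Proof of Theorem \ref{high} $(a)$:} If there is no ruling, then
$\tau+q\leq p/2$ and $\rho+\ell\leq p$. By (\ref{rank}) and Lemmas
\ref{cubic}, \ref{alg} and \ref{count},
$$r\leq 2k+\ell+q^*\leq 2\rho+\ell+2\tau^{3/2}+q^{3/2}\leq 2p+p^{3/2},$$
a contradiction. \qed

\begin{cor}\po\label{left}
Assume that $p\leq11$, that $r>p$, and that there is no ruling. Then $p\geq7$,
$D'=D$, $W'=W$ is admissible of rank $n+1$, and $a\geq4$. Moreover,
\begin{equation}\label{nondeg}
D=\{w\in W:\phi(V,w)\perp\phi(V,V)\}.
\end{equation}
\end{cor}

\proof We first claim that $k+\ell\leq\dim P$. For $\ell=0$ this is contained
in Lemma \ref{alg}. For $\ell\geq1$ we have $\rho+\tau\leq\dim P-\ell\leq8$,
so $k\leq\rho+\tau$ by the same lemma, and the claim follows. Thus,
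\begin{equation}\label{codim}
p\geq k+3\ell+2q.
\end{equation}
Set $\epsilon=2q-m$. Since $q\leq5$ and $q\neq1$, by Lemma \ref{cubic} and
(\ref{star}) either $q=\epsilon=0$, or $q\geq2$ and $\epsilon\geq2$. From
$r>p$, (\ref{rank}) and (\ref{codim}) we get $a>3\ell+\epsilon$. Hence
$\ell\geq1$, and Lemma \ref{count} gives first $k>0$, and then
$k\geq2\ell+2+\epsilon$. So (\ref{codim}) becomes
$$11\geq p\geq5\ell+2+2q+\epsilon,$$
which forces $\ell=1$ and $q=0$. It remains to prove (\ref{nondeg}).

Given $Z\in V$, since $a\geq2$ there is $Y\in D\setminus\ker S$ with
$A_YZ\in V$. Taking $Z'$ with $A_YZ'\notin V$ in (\ref{cod}), we obtain
$\phi(Z,W)\subset\phi(V,V)$. Therefore $\phi(V,w)$ is isotropic for any $w$ in
the right hand side of (\ref{nondeg}). As there is no ruling, this bundle lies
in $V$, and so it coincides with $D$. \qed

\head{\S 4. The remaining case}

In the situation of Corollary \ref{left} we construct an extension that is
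tangent to $W$ along $M$. We first find its second fundamental form, and then
integrate. For the second step we need the algebra not only at a point, but
also over a ring of germs of functions.

\medskip

Let $R$ be a local $\C$-algebra with maximal ideal $\mathfrak m$ and residue
field $\C$. By {\em independent} we mean linearly independent modulo
$\mathfrak m$. Let $E=R^{n+1}$, let $\nu\colon E\to R$ be linear and onto, and
$V=\ker\nu$. Consider a flat form $\phi\colon V\times E\to P\otimes R$ that is
symmetric on $V\times V$, and the module
$${\cal A}=\{A\in{\rm Hom}_R(V,E):\phi(Z,AZ')=\phi(Z',AZ)\
\ \forall\,Z,Z'\in V\}.$$

\begin{lemma}\po\label{ring} Assume that:

\noindent $(i)$ $\phi(V,w)=0$ whenever $w\in E$ and
$\phi(V,w)\perp\phi(V,V)$;

\noindent $(ii)$ $\nu A_1,\nu A_2,\nu A_3$ are independent for some
$A_1,A_2,A_3\in\cal A$.

\noindent Then $\phi$ extends to a flat symmetric form on $E\times E$ for
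which every $A\in\cal A$ has a self-adjoint extension $\hat A\colon E\to E$.
Moreover, $\phi(V,w)=0$ implies $\phi(E,w)=0$.
\end{lemma}

\proof For $A,B\in\cal A$, the form
$$G_{A,B}(Z_1,Z_2,Z_3,Z_4)=\la\phi(Z_2,AZ_1),\phi(Z_3,BZ_4)\ra$$
is symmetric in each pair of consecutive arguments. So it is totally
symmetric, and $G_{A,B}=G_{B,A}$. The inclusion $I\colon V\to E$ belongs to
$\cal A$. If $AZ,BZ\in V$, then
$$\la\phi(Z_2,ABZ),\phi(Z_3,Z_4)\ra=G_{A,I}(Z_3,Z_4,Z_2,BZ)
=G_{A,B}(Z_3,Z_4,Z_2,Z),$$
and the same holds with $A$ and $B$ interchanged. By $(i)$,
\begin{equation}\label{commute}
\phi(V,ABZ-BAZ)=0\qquad\mbox{if}\quad AZ,BZ\in V.
\end{equation}

Choose $X_1,X_2\in V$ with $\nu A_iX_j=\delta_{ij}$, $i,j=1,2$. There is a
unique symmetric extension of $\phi$ to $E\times E$ such that
$$\phi(A_1X_1,A_2X_2)=\phi(A_2X_1,A_1X_2).$$
Consider the alternating forms
$\Psi_{A,B}(Z,Z')=\phi(AZ,BZ')-\phi(BZ,AZ')$ on $V$. If $AZ,BZ\in V$, then
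$\Psi_{A,B}(Z,Z')=\phi(Z',BAZ-ABZ)=0$ by (\ref{commute}). Hence, when $\nu A$
and $\nu B$ are independent, $\Psi_{A,B}$ is the product of $\nu A\wedge\nu B$
with a vector. In particular, $\Psi_{A_1,A_2}=0$. If $\nu A_1,\nu A_2,\nu A$
are independent, then $\Psi_{A_1,A}=\Psi_{A_1,A+A_2}$ is a multiple of both
$\nu A_1\wedge\nu A$ and $\nu A_1\wedge(\nu A+\nu A_2)$, and so it vanishes.
Applying this to $A_3$,and to $A+cA_3$ for a suitable $c\in\C$, we obtain $\Psi_{A_1,A}=0$ for all
$A\in\cal A$.

If $AX_1\in V$, extend $A$ by $\hat A(A_1X_1)=A_1AX_1$. For $Z\in V$,
$$\phi(Z,A_1AX_1)=\phi(AX_1,A_1Z)=\phi(AZ,A_1X_1).$$
Since $E/V$ has rank one, $\hat A$ is self-adjoint. Similarly, extend $A_1$ by
$\hat A_1(A_2X_2)=A_2A_1X_2$. These elements generate $\cal A$.

We now check flatness. For $b,d\in E$, the alternating form
$${\cal R}_{b,d}(w,w')=\la\phi(w,b),\phi(w',d)\ra-\la\phi(w',b),\phi(w,d)\ra$$
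vanishes on $V\times V$, and hence equals $\nu\wedge\lambda$ for some linear
form $\lambda$. By self-adjointness, for $Z,Z'\in V$ we have
$${\cal R}_{b,d}(AZ,Z')+{\cal R}_{b,d}(Z,AZ')
={\cal R}_{\hat Ab,d}(Z,Z')+{\cal R}_{b,\hat Ad}(Z,Z')=0.$$
That is, $\nu A\wedge\lambda=0$ on $V$. Taking $A=A_1,A_2$ we get
$\lambda|_V=0$, so ${\cal R}_{b,d}=0$.

Finally, if $\phi(V,w)=0$, then for $Z,Z',Z''\in V$ flatness gives
$$\la\phi(Z,\hat A_1w),\phi(Z',Z'')\ra=\la\phi(A_1Z,w),\phi(Z',Z'')\ra
=\la\phi(Z',w),\phi(A_1Z,Z'')\ra=0.$$
By $(i)$, $\phi(A_1X_1,w)=\phi(X_1,\hat A_1w)=0$. \qed

The next lemma is the usual propagation of constraints in the proof of the
Cartan--K\"ahler theorem (cf. \cite{eds}), in a form that needs no regularity
of the space of integral elements. Let $\theta^\mu$ be holomorphic 1-forms and
$\Omega^\lambda$ closed holomorphic 2-forms on $\C^N$, finite in number, with
each $d\theta^\mu$ equal to some $\Omega^\lambda$ up to sign. Call a map
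{\em integral} if it pulls back all of them to zero. Let
$u^0\colon(\C^n,0)\to\C^N$ be an integral holomorphic germ. Denote by $\cal O$
the ring of germs of holomorphic functions of $(u,u_1,\dots,u_n)\in(\C^N)^{n+1}$
at the 1-jet of $u^0$ at $0$, and by $\mathfrak a\subset\cal O$ the proper
ideal generated by all $\theta^\mu(u_i)$ and $\Omega^\lambda(u_i,u_j)$.

\begin{lemma}\po\label{ck}
If $v\in{\cal O}^N$ and all $\theta^\mu(v)$ and $\Omega^\lambda(v,u_i)$ belong
to $\mathfrak a$, then the solution of
$$\p_tu=v(u,\p_1u,\dots,\p_nu),\qquad u|_{t=0}=u^0,$$
is an integral germ on $(\C^{n+1},0)$.
\end{lemma}

\proof The solution exists by the Cauchy--Kovalevskaya theorem. By hypothesis,
the components $\theta_t$, $\Omega_{ti}$ of the pulled back forms are linear
combinations, with holomorphic coefficients, of the components $\theta_i$,
$\Omega_{ij}$. Hence
$$\p_t\theta_i=\p_i\theta_t\pm\Omega_{ti},\qquad
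\p_t\Omega_{ij}=\p_i\Omega_{tj}-\p_j\Omega_{ti}$$
is a linear homogeneous Cauchy--Kovalevskaya system for the latter, with zero
initial data. \qed

{\it Proof of Theorem \ref{main}:} We may assume that we are in the situation
of Corollary \ref{left}. Fix $x\in M$, and write
$\C^{2n+p}=W_x\oplus P_x\oplus W_x^*$, with quadratic form
$(w,e,w^*)\mapsto2w^*(w)+\la e,e\ra$. Near $x$,
$$W=\{(w,\Theta w,\Xi w):w\in W_x\},$$
where the matrix functions $\Theta$ and $\Xi$ vanish at $x$. That $W$ is
admissible means
\begin{equation}\label{xi}
\Xi+\Xi^t+\Theta^t\Theta=0,\qquad d\Xi=-\Theta^td\Theta.
\end{equation}
Take a frame $Y_1,\dots,Y_d$ of $D$, and let $y_0,y_1,\dots,y_d$ be the
$W_x$-components of $F,Y_1,\dots,Y_d$. Since $V\subset W$,
\begin{equation}\label{df}
dF=(dy_0,\Theta\,dy_0,\Xi\,dy_0).
\end{equation}
By (\ref{xi}), (\ref{df}) and $\p D\subset W$, the map
$u^0=(\Theta,y_0,\dots,y_d)$ is integral for the components of
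\begin{equation}\label{system}
(d\Theta)y_j\ \ (j\geq1),\qquad d\Theta\wedge dy_j\ \ (j\geq0),\qquad
d\Theta^t\wedge d\Theta.
\end{equation}

Let $R={\cal O}/\mathfrak a$ be the local ring of this system at the 1-jet of
$u^0$ at $x$, and denote the jet coordinates by $\Theta_i$ and $y_{j,i}$,
$1\leq i\leq n$. In $E=W_x\otimes R$, the vectors $Z_i=y_{0,i}$ are
independent, so they are a basis of the kernel $V_R$ of some surjective
$\nu\colon E\to R$. Define
$$\phi(Z_i,w)=\Theta_iw,\qquad A_jZ_i=y_{j,i}.$$
Modulo $\mathfrak m$, these are the tensors $\phi$ and $A_{Y_j}$ of \S3 at
$x$, while $A_0$ is the inclusion. The relations defining $R$ say exactly that
$\phi(V_R,y_j)=0$ for $j\geq1$, that $\phi$ is symmetric on $V_R\times V_R$,
that $A_j\in\cal A$, and that $\phi$ is flat.

Hypothesis $(ii)$ of Lemma \ref{ring} holds since $a\geq3$. For $(i)$, observe
that $w\mapsto\la\phi(\cdot,w),\phi(\cdot,\cdot)\ra$ defines a map of free
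modules
$$E/(Ry_1+\cdots+Ry_d)\to (V_R\otimes V_R\otimes V_R)^*.$$
By (\ref{nondeg}) it is injective modulo $\mathfrak m$. So it has an
invertible maximal minor, and is injective.

Take the extensions given by Lemma \ref{ring}, and $\xi\in E$ with
$\nu(\xi)=1$. Set
$$\dot\Theta=\phi(\xi,\cdot),\qquad \dot y_0=\xi,\qquad
\dot y_j=\hat A_j\xi\ \ (j\geq1).$$
By the lemma, the following identities hold over $R$:
$$\dot\Theta y_j=0\ \ (j\geq1),\qquad
\dot\Theta y_{j,i}=\Theta_i\dot y_j\ \ (j\geq0),\qquad
\dot\Theta^t\Theta_i=\Theta_i^t\dot\Theta.$$
Thus, any lift $v$ of $(\dot\Theta,\dot y_0,\dots,\dot y_d)$ to $\cal O$
satisfies the hypothesis of Lemma \ref{ck}, and $u^0$ extends to an integral
map of (\ref{system}) near $(x,0)\in M\times\C$.

On this neighborhood $\Theta^td\Theta$ is closed, so we can extend $\Xi$ by
the second equation in (\ref{xi}). The first one still holds, since its left
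hand side has zero differential. The right hand side of (\ref{df}) is then
closed, and it integrates to a holomorphic map that agrees with $F$ for $t=0$.
This map is isotropic by (\ref{xi}), and is an immersion near $(x,0)$ because
$\nu(\xi)=1$. \qed

\begin{rmrk}\po{\rm By Corollary \ref{left}, for $p\leq6$ the extension can
always be taken ruled. As for non--minimal immersions, neither construction
applies as it stands: the ruled extension along a section that is not
holomorphic need not be K\"ahler, and Lemma \ref{ck} requires analyticity.}
\end{rmrk}

\head{\S 5. Examples in codimension at least twelve}

We finish by realizing any quartic form with independent first derivatives as
the tensor $\la S,S\ra$ of a complete minimal submanifold with no K\"ahler
extension. The quartics that we then use are those of Stanley's non--unimodal
Gorenstein algebras (\cite{st}). For related pointwise counterexamples on flat
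bilinear forms, see \cite{df2} and \cite{cd2}.

\medskip

{\it Proof of Theorem \ref{high} $(b)$:} Let $\Phi$ be a symmetric quartic
form on $U=\C^n$ whose first derivatives are independent, and whose second
derivatives span $p$ dimensions. It defines a bilinear form of rank $p$ on
${\rm Sym}^2U$. Let $P$ be the quotient by its radical, and
$\beta\colon U\times U\to P$ the natural map, so that
$\la\beta,\beta\ra=\Phi$. Identify $U\oplus P\oplus U^*$, with the quadratic
form $2w^*(w)+\la e,e\ra$, isometrically with $\C^{2n+p}$, and define
$$F(z)=\Big(z,\ \tfrac12\beta(z,z),\ -\tfrac16\Phi(z,z,z,\cdot)\Big).$$
Then $\la\p_ZF,\p_ZF\ra=\Phi(z,Z,z,Z)-\Phi(z,z,Z,Z)=0$. So $f=F+\overline F$
is a minimal real K\"ahler submanifold, and it is complete because the first
component of $F$ is $z$. For constant fields,
$\p_Y\p_ZF=(0,\beta(Y,Z),-\Phi(z,Y,Z,\cdot))$, and hence $\la S,S\ra=\Phi$ at
every point. Therefore $f$ has rank $n$, and $S$ spans the whole complexified
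normal space.

Suppose that $f=h\circ\sigma$ were a K\"ahler extension on some open set, and
take a $(1,0)$ vector $\xi\neq0$ tangent to $Q$ and normal to $M$. Since $Q$
is K\"ahler, $\la\p_ZY,\xi\ra=0$ for all $(1,0)$ fields $Y,Z$ of $M$. That is,
$\xi\perp S(V,V)$, a contradiction.

Now take $\Phi=\sum_\mu x_\mu\,\mu(u_1,\dots,u_s)$, where $\mu$ runs over the
cubic monomials in $u_1,\dots,u_s$ and the $x_\mu$ are further variables. Its
first derivatives are independent. A basis for the span of its second
derivatives consists of the $u_iu_j$ and the $\sum_\mu x_\mu\p_i\p_j\mu$, for
$i\leq j$. Thus,
$$p=s(s+1),\qquad n=s+\binom{s+2}3>\frac{p^{3/2}}6.$$
For $s=3$ we get $p=12$ and $n=13$. Adding to $\Phi$ the fourth power of a new
variable increases both $p$ and $n$ by one. \qed

\end{document}
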